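\documentclass[twocolumn,10pt,prb,amsmath,amssymb]{revtex4}
\begin{document}

\title{Vibrational exciton-mediated quantum state transfer: arbitrarily high
fidelity at any temperature and any exciton-phonon coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two molecular computers exchange a qubit through a finite lattice in which an
exciton interacts with thermal phonons. Earlier treatments of this protocol are
perturbative in the exciton-phonon coupling and leave a loss that grows with the
temperature. We prove that the loss can be made arbitrarily small by changing
only the static structure of the computers. For the usual vacuum-exciton qubit,
tuned side groups bring the effective exciton propagator arbitrarily close to
unity in the single-mode model. For a qubit encoded in two exciton frequencies,
one family of computers works with all the phonon modes and for any length,
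disorder, coupling strength and temperature, provided that the working frequency
avoids a countable set. It requires no tuning to the phonon-induced shifts and
no precise timing. The error bounds are explicit. In the single-mode model and
at almost every working frequency, this second protocol reaches a loss $\ell$ in
a time $\ell^{-1-o(1)}$ with a receiver of size $\ell^{-o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

The parts of a quantum computer (QC) must be able to exchange qubits. A lattice
is an attractive communication channel (CC) for this quantum state transfer
(QST), because its excitations propagate without being driven~\cite{bose}. In a
molecular lattice the carrier may be a vibrational exciton. The exciton then
becomes entangled with the thermal phonons, which degrades the qubit.

Pouthier~\cite{pouthier} limited this effect by grafting two phonon-free groups
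on the ends of a finite lattice, in resonance with its central stationary wave.
Keeping the lowest frequency phonon mode (LFPM), he found an optimized loss close
to $(T/T_0)^2$, that is $3\%$ at $300$~K for amide-I excitons on nine sites. The
loss increases with the lattice size and with the exciton-phonon coupling. The
same approach was extended to all the phonon modes~\cite{pouthier2}, to complex
networks~\cite{yalouz1} and recently to networks in a cavity~\cite{yalouz2}. These
works rely on second-order perturbation theory (PT) in the nonadiabatic
weak-coupling limit. To our knowledge, none shows that the thermal loss can be
removed at fixed temperature and fixed coupling.

In this paper we show that it can. The lattice, its phonons and the initial
thermal state are left unchanged, and the Hamiltonian remains time independent.
We treat the exciton-phonon interaction exactly and expand only in the QC-CC
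coupling, which the designer controls. Theorem 1 keeps the qubit and the figure
of merit of Ref.~\cite{pouthier} and makes the loss arbitrarily small. Theorem 2
uses another encoding and applies to any finite chain with any finite set of
phonon modes. Theorem 3 gives its cost in the LFPM model. The price is larger
computers and longer transfer times.

Several ingredients are known. Weakly coupled end sites were used in
Refs.~\cite{wojcik,yao}, and virtual exchange through a hot, strongly coupled
mediator in Ref.~\cite{cardenas}, where the thermal population limits the
fidelity. Phases that depend selectively on a boson number have been produced
with pulses~\cite{heeres}. Dual-rail encoding~\cite{burgarth} and a memory at the
receiver~\cite{giovannetti} give arbitrarily perfect QST through spin chains, at
the cost of repeated measurements or swaps. Decoherence-free encodings were
applied to QST in Refs.~\cite{yao,qin}. Closest to our second protocol are the
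autonomous one-way transfers of Refs.~\cite{matsuzaki,wang}, which use an
engineered dissipative reservoir. What is added here is two closed, static
constructions, with a proof that they work across a thermal exciton-phonon
lattice at arbitrary coupling.

Section II defines the model and eliminates the CC with a controlled error.
Section III contains the three theorems, and Sec.~IV discusses their meaning and
limits. The technical estimates are proved in the appendices.

\section{Theoretical Background}

\subsection{Model Hamiltonian}

The CC has sites $x=1,\dots,N$, with $N\ge2$ and $L=N+1$. It supports finitely
many phonon modes, with $H_B=\sum_p\Omega_pa_p^\dag a_p$ and $\Omega_p>0$. When
the exciton is on the CC, the Hamiltonian is ($\hbar=1$)
\begin{align}
H_c&=\sum_{x=1}^N|x\rangle\langle x|\otimes B_x+H_h,\\
B_x&=\omega_x+H_B+\sum_pg_{xp}(a_p^\dag+a_p),\nonumber\\
H_h&=\sum_{x=1}^{N-1}\Phi_x(|x+1\rangle\langle x|+|x\rangle\langle x+1|).\nonumber
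\end{align}
All the parameters are real, and we only require $\Phi_x\neq0$. Each $B_x$
describes displaced oscillators and $H_h$ is bounded. Hence $H_c$ is self-adjoint
with a discrete spectrum, and $R(z)=(z-H_c)^{-1}$ is meromorphic.

The \emph{uniform lattice} has $\omega_x=\omega_0$, $\Phi_x=\Phi$,
$\Omega_p=\Omega_c\sin(p\pi/2L)$ for $p=1,\dots,N$, and
\begin{equation}
g_{xp}=2\sqrt{\frac{E_B\Omega_p}{L}}\cos\frac{p\pi}{2L}\cos\frac{p\pi x}{L}.
\end{equation}
The binding energy is $E_B\propto\chi^2$, where $\chi$ is the coupling strength.
Keeping only $p=1$ gives the CC of Ref.~\cite{pouthier}, which we call the LFPM
model.

As in that reference, the QCs do not interact with the phonons or with each
other. Each is now a finite cluster of groups $X$. The sender touches the CC only
through its port $X=0$, and the receiver only through its port $X=L$. Every group
carries either one vibration, $\sigma=0$, or two vibrations, $\sigma=0,1$, which
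we call colors. The corresponding one-exciton states are $|e_\sigma,X\rangle$,
and
\begin{align}
H_{qc}&=\sum_\sigma|e_\sigma\rangle\langle e_\sigma|\otimes
(\omega_S+\sigma\Phi_S+h)+H_B,\\
W&=\Phi_S\sum_\sigma\big(|1\rangle\langle e_\sigma,0|
+|N\rangle\langle e_\sigma,L|\big)+{\rm H.c.}
\end{align}
The matrix $h$ acts on the positions $X$ and does not connect the two QCs. For
convenience, the splitting between the colors equals the coupling $\Phi_S>0$. The
one-exciton Hamiltonian is $H=(H_{qc}\oplus H_c)+W$, and the vacuum sector evolves
with $H_B$. The device of Ref.~\cite{pouthier} has one color, one group per QC,
$h=0$ and $\omega_S=\omega_0$.

\subsection{Excitonic coherences and QST}

At $t=0$ the phonons are in the thermal state
$\rho_B\propto e^{-H_B/k_BT}$ and the qubit is on the port $0$.

With one color we omit the label $e_0$. The qubit is
$\alpha_0|\oslash\rangle+\alpha_1|0\rangle$, where $|\oslash\rangle$ is the
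vacuum. The transfer is measured by the effective propagator~\cite{pouthier}
\begin{equation}
G_{L0}(t)=\langle L|{\rm Tr}_B[\rho_Be^{iH_Bt}e^{-iHt}]|0\rangle ,
\end{equation}
and the loss is $1-|G_{L0}|$. By the Cauchy-Schwarz inequality, the population
transferred to $|L\rangle$ is at least $|G_{L0}|^2$. Thus $|G_{L0}|\to1$ means
perfect QST up to a known phase.

With two colors the qubit is $\alpha_0|e_0,0\rangle+\alpha_1|e_1,0\rangle$. Its
free evolution is
$|\psi_t\rangle=\alpha_0|e_0\rangle+\alpha_1e^{-i\Phi_St}|e_1\rangle$. The
fidelity is
\begin{equation}
F(t)={\rm Tr}\big[\rho(t)\,|\psi_t\rangle\langle\psi_t|\otimes\Pi_{\rm rec}\big],
\end{equation}
where $\rho(t)$ is the full density matrix and $\Pi_{\rm rec}$ projects on the
groups of the receiver. The loss is $1-F$. An exciton that has not arrived counts
as a failure, so there is no postselection. A vacuum-exciton qubit is converted
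to and from this form by local gates before and after the transfer.

\subsection{Perturbation theory in the QC-CC coupling}

We call an eigenspace of $H_B$ a \emph{shell}, and denote its energy by $E$ and
its projector by $P_E$. Shells are finite dimensional and may be degenerate. With
$x_0=1$ and $x_L=N$, the response of the CC seen from the ports is
\begin{equation}
\Lambda_E(\omega)=\!\!\sum_{X,X'=0,L}\!\!|X\rangle\langle X'|\otimes
P_E\langle x_X|R(E+\omega)|x_{X'}\rangle P_E .
\end{equation}
It contains the exciton-phonon interaction to all orders. Its block
$J_E(\omega)=\langle L|\Lambda_E(\omega)|0\rangle$ describes the transmission.

Given $d,j>0$, a shell is \emph{regular} if
\begin{enumerate}
\item[(i)] $E+\omega_S$ is at least $d$ away from the spectrum of $H_c$;
\item[(ii)] every other shell is at least $d$ away from $E$;
\item[(iii)] $\|J_E(\omega_S)\xi\|\ge j\|\xi\|$ for all $\xi$ in the shell.
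\end{enumerate}
Condition (i) gives $\|\Lambda_E(\omega_S)\|\le1/d$, so we take $jd\le1$. Let
$w(d,j)$ be the thermal weight of the shells that are not regular.

\medskip\noindent\textbf{Lemma 1} (Appendix A). \emph{For every lattice there is a
countable set $\mathcal X$ such that, if $\omega_S\notin\mathcal X$, each shell is
regular for small enough $d$ and $j$. Hence $w(d,j)\to0$ as $d,j\to0$, at any
finite temperature.}

\medskip
In a given shell, the effective Hamiltonian of the QCs is
\begin{equation}
K_E=h+\Phi_S^2\Lambda_E(\omega_S),
\end{equation}
which does not depend on the color. Let $b$ be the norm of $h$ restricted to
input states on the ports.

\medskip\noindent\textbf{Lemma 2} (Appendix B). \emph{Assume (i), (ii) and
$u=\Phi_S/d\le1/8$. Let $\varphi$ be a unit vector in the product of the QC
position space and the shell $E$. With $z=E+\omega_S+\sigma\Phi_S$ and $t\ge0$,}
\begin{multline}
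\big\|e^{-i(H-z)t}|e_\sigma\rangle\otimes\varphi
-|e_\sigma\rangle\otimes e^{-iK_Et}\varphi\big\|\\
\le u\big[12+(9b+20\Phi_S^2/d)\,t\big].
\label{eq:red}
\end{multline}

If $h$ is scaled as $\Phi_S^2$, the transfer takes a time of order $\Phi_S^{-2}$
and this error vanishes linearly with $\Phi_S$. It remains to choose $h$ so that
one Hamiltonian works in many shells at once.

\section{Analytical results}

\subsection{Vacuum-exciton qubit}

\noindent\textbf{Theorem 1.} \emph{Consider the uniform lattice with a set of
modes whose frequencies are rationally independent. Let $\chi$ and then
$\omega_S$ lie outside certain countable sets. For every $T$ and $\ell>0$, there
are finite one-color QCs and a time $t$ such that}
\begin{equation}
|G_{L0}(t)|\ge1-\ell
\end{equation}
\emph{at all temperatures up to $T$. In the LFPM model with $N\ge4$, no value of
$\chi$ is excluded.}

\medskip
The hypothesis also holds with all $N$ modes when $L$ is a power of two. Indeed
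$\Omega_p\propto\cos[(L-p)\pi/2L]$ is a rational polynomial of degree $L-p$ in
$\cos(\pi/2L)$, which is then an algebraic number of degree $L$.

\emph{Proof.} Each shell contains one number state $|n\rangle$, with energy $E_n$
and thermal weight $p_n$. The reflection $x\to L-x$, combined with
$a_p\to(-1)^pa_p$, leaves $H_c$ invariant and preserves $|n\rangle$ up to a sign.
Therefore $\Lambda_{E_n}$ has the eigenvectors $(|0\rangle\pm|L\rangle)/\sqrt2$,
with eigenvalues
\begin{equation}
\lambda_\pm(n)=\langle\pm,n|R(E_n+\omega_S)|\pm,n\rangle ,
\label{eq:lam}
\end{equation}
where $|\pm\rangle=(|1\rangle\pm|N\rangle)/\sqrt2$. Appendix A shows that
$\lambda_+(n)\ne\lambda_-(n')$ for all $n,n'$ outside the stated exceptional sets,
in which we include $\mathcal X$.

Keep the shells below a cutoff, and let $w$ be the weight of the others. Choose
$d$ so that the retained shells satisfy (i) and (ii). Let
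$\lambda_1,\dots,\lambda_{n_s}$ be the distinct retained values of
$\lambda_\pm(n)$, and let $\Delta\le2/d$ be their smallest spacing. Each
$\lambda_r$ has an unambiguous label $s_r=\pm1$. For $0<\gamma<1$, set
\begin{equation}
\delta=\frac{\Delta}{16n_s},\quad \tau=\frac{36}{\gamma\delta},\quad
\Phi_S=\frac{\gamma d^2}{23\tau},\quad t=\frac{\tau}{\Phi_S^2}.
\label{eq:par1}
\end{equation}
Attach to each port $n_s$ side groups, with detunings $\Phi_S^2\mu_r$ and
couplings $\Phi_S^2v_r$ to that port. Both QCs are identical. In the even and odd
sectors, $K_{E_n}/\Phi_S^2$ reduces to $k(\lambda_\pm(n))$, where
\begin{equation}
k(\lambda)=\lambda|o\rangle\langle o|+\sum_{r=1}^{n_s}
\big[\mu_r|r\rangle\langle r|+v_r(|o\rangle\langle r|+|r\rangle\langle o|)\big].
\end{equation}
Here $|o\rangle$ is the port state and $|r\rangle$ the $r$th side state of the
sector. With $f(\lambda)=\langle o|e^{-ik(\lambda)\tau}|o\rangle$, the effective
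transfer amplitude is
\begin{equation}
\tfrac12\big[f(\lambda_+(n))-f(\lambda_-(n))\big].
\label{eq:amp}
\end{equation}
We now arrange that $f(\lambda_r)$ is close to $s_r$ for every $r$.

Choose $y_r\in[2\pi/\tau,4\pi/\tau)$ such that $\zeta_r=\lambda_r+y_r$ satisfies
$e^{-i\zeta_r\tau}=s_r$, and put $\mu_r=\zeta_r-\delta$. The vector
$|o\rangle+\sum_qv_q(\zeta_r-\mu_q)^{-1}|q\rangle$ is an eigenvector of
$k(\lambda_r)$ with eigenvalue $\zeta_r$ if
\begin{equation}
\sum_qA_{rq}c_q=y_r,\quad A_{rq}=\frac{\delta}{\zeta_r-\mu_q},\quad
c_q=\frac{v_q^2}{\delta}.
\end{equation}
We have $A_{rr}=1$. For $q\ne r$,
$|\zeta_r-\mu_q|\ge\Delta-2\pi/\tau-\delta\ge\Delta/4$, so
$\sum_{q\ne r}|A_{rq}|\le1/4$. The linear system thus has a unique solution, with
$\max_q|c_q|\le16\pi/3\tau$ and $c_r\ge2\pi/\tau-4\pi/3\tau>0$. This defines real
couplings $v_r$.

The weight of the normalized eigenvector on the side groups is at most
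\begin{equation}
\frac1\delta\sum_qc_qA_{rq}^2\le\frac{16\pi}{3\tau\delta}\cdot\frac{17}{16}
<\frac\gamma2 .
\end{equation}
Hence $|f(\lambda_r)-s_r|\le\gamma$, and the amplitude (\ref{eq:amp}) is within
$\gamma$ of unity.

Finally $v_r^2\le\delta^2$, so $b\le\Phi_S^2\delta\sqrt{n_s}\le\Phi_S^2/8d$. Since
$\tau/d\ge12$, the error (\ref{eq:red}) is at most $23u\tau/d=\gamma$. In the
exact expression
\begin{equation}
e^{i\omega_St}G_{L0}(t)=\sum_np_n\langle L,n|e^{-i(H-E_n-\omega_S)t}|0,n\rangle ,
\end{equation}
each retained amplitude is therefore within $2\gamma$ of unity, and each other
amplitude within $2$. It follows that
\begin{equation}
1-|G_{L0}(t)|\le2w+2\gamma .
\label{eq:th1}
\end{equation}
Take $w,\gamma\le\ell/4$. Lowering the temperature only decreases $w$.
\hfill$\square$

\subsection{Two-color qubit}

The preceding device is tuned to the numbers $\lambda_\pm(n)$ and uses the mirror
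symmetry. Two colors remove both requirements. The sender is now the single group
$0$. The receiver is a chain of $M$ groups $L,\dots,L+M-1$, with
\begin{equation}
h=\kappa\sum_{m=1}^{M-1}\sqrt m\,|L+m\rangle\langle L+m-1|+{\rm H.c.}
\label{eq:chain}
\end{equation}
Given $d$, $j$ and $0<\gamma<1$, set $\theta=jd/8\le1/8$ and
\begin{align}
\tau_0&=\frac{2}{\theta^2}\ln\frac1{\theta^2\gamma},&
M&=\lceil9\tau_0^2\rceil,\nonumber\\
\Phi_S&=\frac{\gamma d}{25\tau_0},&
\kappa&=\frac{8\Phi_S^2}{d}.
\label{eq:par2}
\end{align}
The transfer time is $t_0=\tau_0/\kappa\le79\,\tau_0^3/\gamma^2d$.

\medskip\noindent\textbf{Theorem 2.} \emph{For every lattice of Sec.~II, every
temperature, every input qubit and every time $t\in[t_0,2t_0]$,}
\begin{equation}
1-F(t)\le w(d,j)+12\gamma^2 .
\label{eq:th2}
\end{equation}
\emph{In particular, if $\omega_S\notin\mathcal X$, the loss tends to zero as
$d,j,\gamma\to0$.}

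\medskip
\emph{Proof.} The state $\rho_B$ is a mixture of unit vectors $\xi$, each lying in
one shell. Take $\xi$ in a regular shell and put
$\varphi(t)=e^{-iK_Et}|0\rangle\otimes\xi$. In the chosen time window, Appendix C
shows that the exciton has left the sender:
\begin{equation}
\|\langle0|\varphi(t)\rangle\|\le2\gamma .
\label{eq:cap}
\end{equation}
Here $b=\kappa$ and $\kappa t\le2\tau_0$. The error (\ref{eq:red}) is then at most
$u(12+23\tau_0)\le25u\tau_0=\gamma$ for each color. Because
$|\alpha_0|+|\alpha_1|\le\sqrt2$, the exact state is within $\sqrt2\gamma$ of
\begin{equation}
e^{-i(E+\omega_S)t}\,|\psi_t\rangle\otimes\varphi(t).
\label{eq:fact}
\end{equation}
Its component outside the range of
$|\psi_t\rangle\langle\psi_t|\otimes\Pi_{\rm rec}$ thus has squared norm at most
$(2+\sqrt2)^2\gamma^2<12\gamma^2$. The other shells contribute at most $w(d,j)$.
The last statement follows from Lemma 1. \hfill$\square$

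\subsection{Cost of the transfer}

At fixed $d$ and $j$, the excess loss $12\gamma^2$ decays as $(\ln t_0)^3/t_0$. To
reduce $w$ as well, one must include higher shells, in which $d$ and $j$ may be
smaller. With a single mode, this additional cost is subpolynomial.

\medskip\noindent\textbf{Theorem 3.} \emph{Fix a lattice with one phonon mode, such
as the LFPM model, and a temperature. For Lebesgue-almost every $\omega_S$, the
two-color protocol reaches a loss at most $\ell$ with}
\begin{equation}
t_0\le\ell^{-1-o(1)},\qquad M\le\ell^{-o(1)}\qquad(\ell\to0).
\end{equation}

\emph{Proof.} We use a fixed unit of energy. Appendix D shows that, for almost
every $\omega_S$, all the shells $n\le\nu$ are regular with
\begin{equation}
d=c\,\nu^{-2},\qquad j=\exp(-C\sqrt\nu\ln\nu),
\label{eq:dj}
\end{equation}
where $c,C>0$ do not depend on $\nu\ge2$. Choose
$\nu=\lceil(k_BT/\Omega_1)\ln(2/\ell)\rceil+1$ and $\gamma^2=\ell/24$. Then
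$w\le\ell/2$, and Eq.~(\ref{eq:th2}) bounds the loss by $\ell$. Since
$\sqrt\nu\ln\nu=o(\ln\ell^{-1})$, the quantities $1/d$, $1/\theta$ and $\tau_0$ are
all $\ell^{-o(1)}$. Equation (\ref{eq:par2}) gives the result. \hfill$\square$

\section{Discussion}

For $h=0$, the amplitude (\ref{eq:amp}) equals
$[e^{-i\lambda_+(n)\tau}-e^{-i\lambda_-(n)\tau}]/2$. Each phonon state has its own
exchange rate and its own phase, and one transfer time must suit them all. This is
the off-resonant counterpart of the phonon-number dephasing identified in
Ref.~\cite{pouthier}. The two protocols overcome it in different ways.

In the first, each side group is nearly resonant with one value of
$\lambda_\pm(n)$. It shifts that level by a few $\pi/\tau$, enough to set its
phase, while remaining almost empty. For the parameters of Ref.~\cite{pouthier}
($L=10$, $\chi=10$~pN, $\Omega_1=15.15$~cm$^{-1}$, $T=300$~K), the states
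$n\le114$ leave $w<2.5\times10^{-4}$. Equation (\ref{eq:th1}) then gives
$|G_{L0}|\ge0.999$ with at most $230$ side groups per QC, compared with $0.97$ for
the bare device. The same count holds for any $\chi$. This includes $\chi=20$~pN,
for which Ref.~\cite{pouthier} reports $0.73$ at $\Phi_S=0.01\Phi$.

In the second, the phonons still determine the rate and the phase of the
exchange. However, both colors see the same $K_E$, so Eq.~(\ref{eq:fact}) confines
this information to the position and the phonons. The color is a noiseless
subsystem~\cite{knill}. The receiver acts as a quasi-continuum, as in
radiationless transitions~\cite{bixon}, so the rate only needs a lower bound. The
parameters (\ref{eq:par2}) involve the lattice only through the thresholds $d$ and
$j$. One sequence of devices therefore serves every lattice for which
$\omega_S\notin\mathcal X$. This covers disorder, degenerate phonon spectra, strong
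coupling and the adiabatic regime.

These results concern the attainable fidelity, and we do not claim a gain at equal
transfer time. Our constants are not optimized, and they guarantee times far
longer than the $700\,\Phi^{-1}$ of Ref.~\cite{pouthier}. With many modes the
shells are dense, so $d$ is small, and we have not bounded the resulting cost as a
function of $N$. Theorem 1 requires an accurate knowledge of the $\lambda_\pm(n)$.
Theorem 2 assumes the same $h$ for both colors and the same splitting on both QCs.
Finally, we keep the idealizations of Ref.~\cite{pouthier}: a stable exciton,
undamped phonons and phonon-free QCs. They become more demanding at long times.

\section{Conclusion}

In a finite exciton-phonon lattice, thermal phonons impose no upper limit below
unity on the fidelity of passive QST. For the LFPM model this holds with the
original qubit, once static side groups are added to the computers. With a
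two-color qubit it holds for all the phonon modes, at any length, coupling and
temperature, over a whole window of readout times. With one mode, the time needed
by the two-color protocol is at most nearly linear in the inverse loss. A natural
next step is to find the best fidelity allowed by a finite exciton lifetime.

\appendix

\section{Response of the channel}

\emph{Proof of Lemma 1.} Take $z=E+iy$ with $y>0$. Let $r_x=(z-B_x)^{-1}$ and
$r=\sum_x|x\rangle\langle x|\otimes r_x$. Iterating the resolvent identity gives
\begin{equation}
R(z)=\sum_{k=0}^{N-1}(rH_h)^kr+(rH_h)^NR(z).
\end{equation}
Between the sites $1$ and $N$, only the term $k=N-1$ of the sum survives. It equals
$\Phi_*r_N\cdots r_1$, with $\Phi_*=\prod_x\Phi_x\ne0$. The remainder has norm at
most $\|H_h\|^N/y^{N+1}$.

Each $iyr_x$ is a contraction. For a unit vector $\xi$ in the shell,
$\|(iyr_x-1)\xi\|\le\|(B_x-E)\xi\|/y$ and $\|(B_x-E)\xi\|=O(\sqrt{1+E})$ in a
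fixed unit of energy. Telescoping the product yields
\begin{equation}
\big\|(iy)^NJ_E(iy)/\Phi_*-1\big\|\le C_1\sqrt{1+E}/y ,
\label{eq:asym}
\end{equation}
with $C_1$ independent of $E$ and $y$. The meromorphic function
$\det J_E(\omega)$ is therefore not identically zero, and its zeros are isolated.

Let $\mathcal X$ be the union, over all shells, of these real zeros and of the
eigenvalues of $H_c-E$. It is countable. Outside $\mathcal X$, conditions
(i)--(iii) hold in each shell for small $d$ and $j$. Dominated convergence then
gives $w(d,j)\to0$.

\emph{Separation of $\lambda_+$ and $\lambda_-$.} Regard Eq.~(\ref{eq:lam}) as a
meromorphic function of $\omega_S$. Its asymptotic expansion at
$\omega_S=\omega_0+iy$, $y\to\infty$, has the coefficients
\begin{equation}
m_k^\pm(n)=\langle\pm,n|(H_c-E_n-\omega_0)^k|\pm,n\rangle .
\end{equation}
The difference $m_{N-1}^+(n)-m_{N-1}^-(n')$ is a polynomial in $\chi$, equal to
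$2\Phi^{N-1}$ at $\chi=0$. Exclude its finitely many roots for each pair $(n,n')$.
Then no function $\lambda_+(n)-\lambda_-(n')$ vanishes identically, and together
they have only countably many zeros in $\omega_S$.

In the LFPM model with $N\ge4$ and $\chi\ne0$, we have
$m_2^\pm(n)=\Phi^2+g_{11}^2(2n+1)$ with $g_{11}\ne0$. This separates the functions
when $n\ne n'$. When $n=n'$ their difference is $2J_{E_n}$, which is not
identically zero. No value of $\chi$ is thus excluded.

\section{Error of the effective Hamiltonian}

We use a Schrieffer-Wolff type expansion~\cite{bravyi} and bound its remainder.
Write $H=H_0+W+h$, with $h$ extended by zero on the CC. Let $P$ project on the QC
states of color $\sigma$ in the shell $E$. Then $H_0P=zP$ and $[h,P]=0$.

By (i), $R=R(z)$ satisfies $\|R\|\le2/d$. Let $S$ be the inverse of $z-H_0$ on the
QC states orthogonal to $P$. There $z-H_0$ has the eigenvalues
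$E-E'+(\sigma-\sigma')\Phi_S$, so (ii) gives $\|S\|\le1/\Phi_S$. Define
$Y=P+Y_1+Y_2+Y_3$ on the range of $P$, with
\begin{equation}
Y_1=RWP,\quad Y_2=S(1-P)WY_1,\quad Y_3=RWY_2 .
\end{equation}
Since $\|WP\|=\Phi_S$ and $\|W\|\le\sqrt2\Phi_S$, their norms are at most $2u$,
$2\sqrt2u$ and $8u^2$. Hence $\|Y-P\|\le6u$. Direct substitution gives
\begin{equation}
(H-z)Y=hP+PWY_1+WY_3+hY_2,
\end{equation}
where $PWY_1=\Phi_S^2\Lambda_E(\omega_S+\sigma\Phi_S)$. The residual
$Z=(H-z)Y-YK_E$ is therefore
\begin{align}
Z={}&\Phi_S^2[\Lambda_E(\omega_S+\sigma\Phi_S)-\Lambda_E(\omega_S)]\nonumber\\
&+WY_3+hY_2-(Y-P)K_E .
\end{align}
The resolvent identity bounds the first term by $2u\Phi_S^2/d$. The second is at
most $12u\Phi_S^2/d$. The range of $Y_2$ lies on the ports, so the third is at most
$3ub$. The operator $Y-P$ vanishes on states outside the ports, so the fourth is at
most $6u(b+\Phi_S^2/d)$. Thus $\|Z\|\le u(9b+20\Phi_S^2/d)$.

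Duhamel's formula gives $\|e^{-i(H-z)t}Y-Ye^{-iK_Et}\|\le t\|Z\|$. Replacing $Y$ by
$P$ in both places adds at most $12u$, which proves Eq.~(\ref{eq:red}).

\section{Capture by the receiver}

Set $\kappa=1$, so that $K_E=h+g$ with $g=d\Lambda_E(\omega_S)/8$. The Hermitian
operator $g$ acts on the ports. In a regular shell, $\|g\|\le1/8$ and
$g_{0L}g_{L0}\ge\theta^2$.

\emph{Infinite receiver.} For $M=\infty$, Eq.~(\ref{eq:chain}) is the position
operator of an oscillator whose ground state is $|L\rangle$. Hence
\begin{equation}
m(z)=\langle L|(z-h)^{-1}|L\rangle=-i\int_0^\infty e^{izs-s^2/2}ds ,
\end{equation}
which extends to an entire function. Eliminating the receiver gives
$\langle0|(z-K_E)^{-1}|0\rangle=[z-\Sigma(z)]^{-1}$, with
\begin{equation}
\Sigma(z)=g_{00}+g_{0L}\frac{m(z)}{1-m(z)g_{LL}}\,g_{L0}.
\end{equation}
For $0\le y\le1/128$, we have $\int_0^\infty(e^{ys}-1)e^{-s^2/2}ds<0.01$. In the
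half-plane ${\rm Im}\,z\ge-1/128$ it follows that $|m|<4/3$, so $\Sigma$ is analytic
and $\|\Sigma\|\le0.15$.

Now let $z=x-iy$ with $0\le y\le\theta^2/2\le1/128$. If $|x|\ge1/2$, then
$\|(z-\Sigma)^{-1}\|\le1/(0.7|x|)$. If $|x|\le1/2$, then
$-{\rm Im}\,m\ge\sqrt{\pi/2}\,e^{-1/8}-0.01>1.09$. For each eigenvalue $\mu$ of
$g_{LL}$,
\begin{equation}
-{\rm Im}\frac{m}{1-m\mu}=\frac{-{\rm Im}\,m}{|1-m\mu|^2}
\ge\frac{1.09}{(7/6)^2}>\frac34 .
\end{equation}
The operator imaginary part of $z-\Sigma$ is then at least
$3\theta^2/4-y\ge\theta^2/4$, so $\|(z-\Sigma)^{-1}\|\le4/\theta^2$. The inverse is
thus analytic down to ${\rm Im}\,z=-\theta^2/2$.

Subtracting $(z+i)^{-1}$ before inverting the Laplace transform gives
\begin{equation}
\langle0|e^{-iK_Et}|0\rangle=e^{-t}
+\frac{i}{2\pi}\int e^{-izt}(z-\Sigma)^{-1}\frac{i+\Sigma}{z+i}\,dz .
\end{equation}
The integrand is $O(|x|^{-2})$, so the horizontal contour can be lowered to
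${\rm Im}\,z=-\theta^2/2$. Apart from the factor $e^{-\theta^2t/2}/2\pi$, the region
$|x|\le1/2$ contributes at most $4.7/\theta^2$ and the rest at most $6.6$. Since
$\theta^{-2}\ge64$,
\begin{equation}
\|\langle0|e^{-iK_Et}|0\rangle\|\le\theta^{-2}e^{-\theta^2t/2}\le\gamma
\quad(t\ge\tau_0).
\label{eq:decay}
\end{equation}

\emph{Finite receiver.} Let $D$ multiply the amplitude on the group $L+m-1$ by
$e^{\sqrt m-1}$, and leave the sender unchanged. It commutes with $g$. Put
$\epsilon_m=\sqrt{m+1}-\sqrt m$. The anti-Hermitian part of $DK_ED^{-1}$ is
tridiagonal, with entries of modulus
\begin{equation}
\sqrt m\sinh\epsilon_m=(1-\epsilon_m^2)\frac{\sinh\epsilon_m}{2\epsilon_m}
\le\frac12 .
\end{equation}
Its norm is at most $1$, so $\|D\varphi(t)\|\le e^t$. The amplitude on the last
group is therefore at most $e^{t+1-\sqrt M}$.

By Duhamel's formula, the finite and infinite evolutions differ by at most
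$\sqrt Me^{t+1-\sqrt M}$. For $t\le2\tau_0$ and $\sqrt M\ge3\tau_0$, this is at most
$3\tau_0e^{1-\tau_0}\le e^{-\tau_0/2}\le\gamma$, because $\tau_0>500$. Together with
Eq.~(\ref{eq:decay}), this proves Eq.~(\ref{eq:cap}).

\section{Small denominators for one mode}

We use Cartan's minimum modulus theorem (Ref.~\cite{levin}, Chap.~I, Theorem 11).
Let $f$ be holomorphic in $|z|\le2er$, with $f(0)=1$ and $|f|\le\mathcal M$, and let
$0<\eta<1$. Then
\begin{equation}
\ln|f(z)|\ge-\big[2+\ln(3e/2\eta)\big]\ln\mathcal M
\end{equation}
for $|z|\le r$, outside disks whose radii add up to at most $4\eta r$.

Write $J_n$ for the scalar function $J_E$ at $E=n\Omega_1$, with $n\ge2$. Constants
below do not depend on $n$. By Eq.~(\ref{eq:asym}), we can take $y=C_2\sqrt n$ such
that $|J_n(iy)|\ge|\Phi_*|/2y^N$. Put $\rho=12y$.

The spectrum of $H_c-H_h$ consists of $N$ ladders of spacing $\Omega_1$. By the
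min-max principle, $H_h$ moves each eigenvalue by at most $\|H_h\|$. So
$H_c-n\Omega_1$ has $O(\sqrt n)$ distinct eigenvalues $z_i$ in $(-\rho,\rho)$. The
poles of $J_n$ are simple, and $|J_n(z)|\le1/|{\rm Im}\,z|$. Consequently,
\begin{equation}
Q(z)=J_n(z)\Big(1-\frac{z^2}{\rho^2}\Big)\prod_i\frac{\rho(z-z_i)}{\rho^2-z_iz}
\end{equation}
is holomorphic in $|z|\le\rho$. It satisfies $|Q|\le2/\rho$ on the boundary, hence
also inside. At $z=iy$, each factor of the product has modulus at least $1/13$, so
$|Q(iy)|\ge e^{-C_3\sqrt n}$.

Apply Cartan's theorem to $Q(iy+z)/Q(iy)$, with $r=2y$ and $\eta=n^{-2}$. This is
allowed because $y+2er<\rho$. For real $\omega\in[-y,y]$ outside a set of length
$O(n^{-3/2})$, we obtain
\begin{equation}
|J_n(\omega)|\ge|Q(\omega)|\ge\exp(-C_4\sqrt n\ln n).
\end{equation}
Remove also the intervals $|\omega-z_i|<n^{-2}$, whose total length is again
$O(n^{-3/2})$.

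These lengths are summable in $n$. By the Borel-Cantelli lemma, almost every
$\omega_S$ lies in only finitely many of the removed sets, and it lies in $[-y,y]$
for all large $n$. If in addition $\omega_S\notin\mathcal X$, the finitely many
remaining shells are covered by adjusting $c$ and $C$. Condition (ii) holds for
$d\le\Omega_1$. This proves Eq.~(\ref{eq:dj}).

\end{document}
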